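\documentclass{amsart}

\title[Finite-state addition without equality]{Finite automata cannot add the rationals, even with redundancy and almost periodic advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{automatic structures, FA-presentable, abelian groups, redundant numeration, automata with advice}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbf N}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\df}{\emph}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
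\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\begin{abstract}
Suppose that the elements of an abelian group are named by the words of a regular language and that a finite automaton computes a name for the sum from names for the summands. Nothing is assumed about when two words name the same element. We prove that the group nevertheless has an automatic presentation; in particular, it is neither $\Q$ nor $\Q/\Z$. These two groups remain excluded if the automaton may consult an almost periodic advice word. In fact, the almost periodic words are exactly the advice with which every such group involves only finitely many primes.
\end{abstract}

\maketitle

\section{Introduction}
Addition often becomes easier when a number is allowed to have several names. With a few extra digits, for example, integers can be added without propagating carries at all (Avizienis~\cite{Av}). The price is that the resulting operation on words need not be associative, and that some work is needed to tell whether two words denote the same number. One may ask how much can be gained by paying this price in full, that is, by requiring addition to be easy and letting equality be arbitrarily hard. We formalize this as follows. As usual, a relation on words is \df{regular} if it is recognized by a finite automaton that reads its arguments in parallel, the shorter ones being padded with a blank symbol $\diamond$.

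\begin{defn} \label{d:add}
A \df{finite-state addition} for an abelian group $G$ consists of a regular language $D$, a surjection $g \colon D \to G$, and a binary operation $*$ on $D$ with regular graph such that $g(x*y) = g(x) + g(y)$ for all $x, y \in D$.
\end{defn}

When $g$ is a bijection, this is an \df{automatic presentation} in the sense of Hodgson~\cite{Ho} and Khoussainov--Nerode~\cite{KN}, and $G$ is called \df{FA-presentable}. The standard theory also admits surjections, but only if the relation $g(x) = g(y)$ is regular. In Definition~\ref{d:add}, this relation need not even be decidable: compose the usual presentation of $\bigoplus_{\N} \Z/2\Z$ with a non-computable homomorphism to $\Z/2\Z$.

The FA-presentable abelian groups include $\Z$, the Pr\"ufer groups $\Z(p^\infty)$, and the countable groups of finite exponent, and they are closed under finite direct sums. Further examples were given by Nies and Semukhin~\cite{NS}. In the other direction, Khoussainov, Nies, Rubin, and Stephan~\cite{KNRS} showed that such groups have finite torsion-free rank. Tsankov~\cite{Ts} proved, using Freiman's theorem, that $\Q$ and $\Q/\Z$ are not FA-presentable. More generally, he excluded the non-zero torsion-free groups that are $p$-divisible for infinitely many primes $p$, and the groups $\bigoplus_{p \in I} \Z(p^\infty)$ with $I$ infinite. Braun and Str\"ungmann~\cite{BS} developed his method to show that a torsion-free FA-presentable abelian group is an extension of a free abelian group of finite rank by a finite sum of Pr\"ufer groups.

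Tsankov's argument needs division by $p$ to be regular, and for this it relies on the regularity of equality. Our first theorem says that, as far as the isomorphism type is concerned, that hypothesis can be dropped.

\begin{theorem} \label{th:main}
An abelian group has a finite-state addition if and only if it is FA-presentable. In particular, $\Q$ and $\Q/\Z$ have no finite-state addition.
\end{theorem}

A second way to help the automaton is to let it read a fixed infinite word $\alpha$, the \df{advice}, alongside its input. This does make a difference: Miller and Stephan observed that $\Q$ has an automatic presentation whose advice lists the binary expansions of $2, 3, 4, \ldots$ (see \cite{KRSZ}). Abu Zaid, Gr\"adel, and Reinhardt~\cite{AGR} extended this to all subgroups of $\Q$ and proved that the rank is still bounded in the presence of advice. So one would like to know which advice is able to overcome Tsankov's obstruction.

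Say that $G$ \df{involves finitely many primes} if $G \otimes \Z[1/N]$ is a finitely generated $\Z[1/N]$-module for some $N \geq 1$. Such a module is the sum of a free module and a finite one. Hence the condition fails for all the groups in Tsankov's theorem, and for any group with elements of infinitely many prime orders. A factor of an infinite word is \df{recurrent} if it occurs infinitely often, and the word is \df{almost periodic} if each recurrent factor occurs with bounded gaps. Ultimately periodic words, the Thue--Morse word, Sturmian words, and all other uniformly recurrent words are almost periodic.

\begin{theorem} \label{th:advice}
For an infinite word $\alpha$ over a finite alphabet, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is almost periodic; \label{i:ap}
\item every abelian group that has a finite-state addition with advice $\alpha$ involves finitely many primes; \label{i:add}
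\item every abelian group that has an automatic presentation with advice $\alpha$ involves finitely many primes. \label{i:pres}
\end{enumerate}
\end{theorem}

Thus all cases of Tsankov's theorem hold with no assumption on equality and with any almost periodic advice.

The proofs use neither Freiman's theorem nor any growth estimate. Cut all words after $n$ letters and consider the matrix $(\chi(g(uw)))_{u,w}$, where $\chi$ is a character of $G$. The starting point is that its rank is at most the number of states of the automaton. From this we deduce that a multiple of $g$ is a sum of local contributions, one from each position, and the problem becomes one of linear algebra.

Section~\ref{s:prelim} collects the tools that we need. In Section~\ref{s:cut}, we analyze a single cut. Section~\ref{s:Q} proves the implication \eqref{i:ap}$\Rightarrow$\eqref{i:add} of Theorem~\ref{th:advice}, which settles the case of the rationals. Theorem~\ref{th:main} is proved in Section~\ref{s:groups}. In Section~\ref{s:other}, we finish the proof of Theorem~\ref{th:advice} and show that some natural extensions of Theorem~\ref{th:main} are false.

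We write $[L]$ for $\set{1, \ldots, L}$, and $\Z_p$ and $\Q_p$ for the $p$-adic integers and numbers. A \df{character} is a homomorphism to the unit circle.

\section{Preliminaries from logic and combinatorics} \label{s:prelim}
Our reference for automata and monadic second order (MSO) logic is Thomas~\cite{Th}. Let $\Sigma$ be a finite alphabet containing $\diamond$, and let $X$ be the set of infinite words $x = x_0x_1\cdots$ over $\Sigma$ that are eventually blank. Finite words are regarded as elements of $X$ by padding. We write $\len(x) \leq n$ if $x_i = \diamond$ for all $i \geq n$. The symbol $\otimes$ between words of equal length denotes their letterwise pairing.

A relation on $X$ is \df{regular with advice} $\alpha$ if there is a deterministic Muller automaton that accepts $\alpha \otimes x \otimes y \otimes \cdots$ exactly when $(x, y, \ldots)$ is in the relation. This is the more generous of the two conventions in \cite{KRSZ}. By the theorems of B\"uchi and McNaughton, it is equivalent to MSO definability from $\alpha$. Finite-state additions and automatic presentations with advice $\alpha$ are obtained by using this notion of regularity in Definition~\ref{d:add}. An ordinary regular relation is regular with constant advice.

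The \df{$k$-type} of a finite or infinite word is the set of MSO sentences of quantifier rank at most $k$ that it satisfies. There are finitely many $k$-types, each of them is definable, and the $k$-type of a concatenation is determined by the $k$-types of its two parts. Moreover, an MSO property of a position $n$ in $\alpha$ is determined by the $k$-types of $\alpha[0,n)$ and $\alpha[n,\infty)$ for a suitable $k$.

The first lemma is a form of Semenov's theorem that finite automata preserve almost periodicity (see \cite{MSU}). We include a proof. Note that in an almost periodic word, a given recurrent factor occurs in every sufficiently long recurrent factor.

\begin{lemma} \label{l:ap}
Let $\beta = \beta_0\beta_1\cdots$, where $\beta_n$ is a fixed function of the $k$-types of $\alpha[0,n)$ and $\alpha[n,\infty)$. If $\alpha$ is constant, then $\beta$ is ultimately periodic. If $\alpha$ is almost periodic, then so is $\beta$.
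\end{lemma}
\begin{proof}
For constant $\alpha$, the second type is constant and the first is obtained by iterating a map on a finite set. This gives the first assertion.

Suppose that a word $\gamma$ over a finite alphabet projects letter by letter to an almost periodic word, and that each factor of $\gamma$ is determined by its projection and its first letter. We claim that $\gamma$ is almost periodic. Otherwise, some recurrent factor $b$ has unbounded gaps, so there are arbitrarily long recurrent factors in which $b$ occurs as a suffix and nowhere else. Choose such factors $e_1, \ldots, e_r$, with $r$ larger than the size of the alphabet, so that the projection of $e_i$ occurs in the projection of $e_{i+1}$ and ends before the latter does. Align the words according to these occurrences. Two of them, $e_i$ and $e_j$ with $i < j$, have the same letter at the position where $e_1$ begins. They then agree from that position to the end of $e_i$. So $b$ occurs in $e_j$ other than as a suffix, a contradiction.

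By symmetry, the claim also holds with ``last letter'' in place of ``first letter''. Use the first version to annotate each position $n$ of $\alpha$ with the type of $\alpha[0,n)$, and then the second to add the type of $\alpha[n,\infty)$. The resulting word is almost periodic, and hence so is its letter by letter image $\beta$.
\end{proof}

Next we need a substitute for the decomposition of a variety into irreducible components. Let $\Phi$ be a finite set of functions from a set $Y$ to an abelian group $G$, and let $T \geq 1$. A non-empty set $A \sub Y$ is \df{$T$-irreducible} for $\Phi$ if it cannot be covered by $T$ or fewer sets $\phi^{-1}(c)$, where $c \in G$ and $\phi \in \Phi$ is non-constant on $A$.

\begin{lemma} \label{l:irr}
\leavevmode
\begin{enumerate}
\item $Y$ can be partitioned into at most $T^{|\Phi|}$ sets that are $T$-irreducible for $\Phi$.
\item Suppose that $A_i$ is $T$-irreducible for $\Phi_i$ for each $i \in [L]$. Then $A_1 \times \cdots \times A_L$ cannot be covered by the solution sets of $T$ or fewer equations $\sum_i \phi_i(y_i) = c$, in each of which $\phi_i \in \Phi_i$ and some $\phi_i$ is non-constant on $A_i$.
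\end{enumerate}
\end{lemma}
\begin{proof}
A set that is not irreducible splits into at most $T$ parts, on each of which one more member of $\Phi$ is constant. Iterating proves (i). For (ii), assign to each equation the last $i$ for which $\phi_i$ is non-constant on $A_i$. Choose $y_1, \ldots, y_L$ in turn, using irreducibility to make $y_i \in A_i$ violate all the equations assigned to $i$.
\end{proof}

The last lemma is a uniform version of Beigel's nonspeedup theorem~\cite{Be}, and its proof follows his argument. Tantau~\cite{Ta} proved the nonspeedup theorem for finite automata. Suppose that the $L$-tuples from a set $W$ are colored with finitely many colors. The \df{pattern} of $(w_1, \ldots, w_L)$ under a map $j \colon W \to [L]$ is $(j(w_1), \ldots, j(w_L))$. Call $j$ \df{narrow} if the tuples of any one color have at most $L$ different patterns. Write $w \sim w'$ if $j(w) = j(w')$ for every narrow $j$.

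\begin{lemma} \label{l:narrow}
The number of classes of $\sim$ is bounded in terms of $L$ and the number of colors. The relation $\sim$ is defined from the color classes by a first order formula that depends only on these two numbers.
\end{lemma}
\begin{proof}
To a narrow map, associate the table that lists its patterns for each color. There are boundedly many tables. Any $L+1$ distinct maps have distinct restrictions to some set of at most $L$ points, since one can keep adding points that increase the number of restrictions. They therefore give $L+1$ patterns on a single tuple and cannot all share a table. So there are boundedly many narrow maps, and the first assertion follows.

Fix a narrow $j$. A \df{$k$-guess} is a map $E$ that assigns to each $k$-tuple a subset of $[L]^k$ of size at most $k$ containing its pattern under $j$. The table of $j$ provides an $L$-guess. Given a $k$-guess $E$, call $w$ \df{easy} if for some $w_2, \ldots, w_k$, all members of $E(w, w_2, \ldots, w_k)$ have the same first coordinate. This coordinate must be $j(w)$. So if every $w$ is easy, as is the case when $k = 1$, then $j$ is definable from $E$. If some $w^*$ is not easy, then
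\[ E'(w_2, \ldots, w_k) = \set{\tau : (j(w^*), \tau) \in E(w^*, w_2, \ldots, w_k)} \]
is a $(k-1)$-guess. By induction, each narrow map has a definition, with at most $L$ parameters, taken from a fixed finite list. The statement that given parameters define a narrow map is first order. Quantifying over the parameters, we obtain a definition of $\sim$.
\end{proof}

\section{Cutting the words in two} \label{s:cut}
We first isolate what an automaton provides at a single cut. A \df{$K$-splitting} consists of a finite set $U$ and a set $W$, both non-empty and both equipped with partial binary operations $*_1, \ldots, *_K$, subject to the following condition: for all $u, u' \in U$ and $w, w' \in W$, there is exactly one $q$ such that $u *_q u'$ and $w *_q w'$ are both defined. A map $g$ from $U \times W$ to an abelian group $G$ is a \df{homomorphism} if, for this $q$,
\[ g(u *_q u', w *_q w') = g(u,w) + g(u',w'). \]
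Put
\[ \partial g(u,u';w,w') = g(u,w) - g(u,w') - g(u',w) + g(u',w'), \]
and say that $g$ is \df{additive} on $A \times B$ if $\partial g(u,u';w,w') = 0$ for all $u, u' \in A$ and $w, w' \in B$.

\begin{prop} \label{p:cut}
For every $K$, there are integers $m, C \geq 1$ and a first order formula in the language of $K$ ternary relations with the following property. In any $K$-splitting, the formula defines on each of the structures $U$ and $W$ an equivalence relation $\approx$ with at most $C$ classes, and for every homomorphism $g$, the map $mg$ is additive on every product of two classes.
\end{prop}

For the rest of this section, fix a $K$-splitting and a homomorphism $g$. ``Bounded'' will mean bounded in terms of $K$ alone. We begin with an application of the rank method of communication complexity~\cite{MS}.

\begin{lemma} \label{l:rank}
For every character $\chi$ of $G$, the complex matrix $(\chi(g(u,w)))_{u \in U, w \in W}$ has rank at most $K$.
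\end{lemma}
\begin{proof}
The rank $\rho$ is finite because $U$ is finite. The Kronecker square of the matrix has rank $\rho^2$, and its entries are
\[ \chi(g(u,w))\,\chi(g(u',w')) = \sum_{q=1}^K \chi(g(u *_q u', w *_q w')), \]
where undefined terms are read as $0$. The $q$th summand is obtained from the original matrix by repeating or deleting rows and columns and inserting zero ones. So it has rank at most $\rho$, and $\rho^2 \leq K\rho$.
\end{proof}

\begin{lemma} \label{l:blocks}
There is $L \geq 2$, depending only on $K$, and there are partitions $U = U_1 \cup \cdots \cup U_L$ and $W = W_1 \cup \cdots \cup W_L$, possibly with empty parts, such that $g$ is additive on every $U_a \times W_b$.
\end{lemma}
\begin{proof}
Write $[c]$ for the element of the group ring $\Z[G]$ corresponding to $c \in G$. Characters separate the elements of $\Z[G]$, so by Lemma~\ref{l:rank}, all minors of size greater than $K$ of the matrix $([g(u,w)])$ vanish. Let $\Delta$ be a non-zero minor of maximal size $r \leq K$, with rows $u_1, \ldots, u_r$ and columns $w_1, \ldots, w_r$. Bordering it with any row $u$ and column $w$ gives a zero determinant, that is,
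\begin{equation} \label{eq:border}
\Delta\,[g(u,w)] = \sum_{a,b \in [r]} \Delta_{ab}\,[g(u,w_b) + g(u_a,w)],
\end{equation}
where the $\Delta_{ab}$ are the cofactors. The support $S$ of $\Delta$ has at most $K!$ elements, and the sizes of the supports of the $\Delta_{ab}$ add up to at most $K \cdot K!$.

Let $T = K^2(K!)^4$. Partition $U$ into boundedly many sets that are $T$-irreducible for the functions $g(\cdot,w_b) - g(\cdot,w_{b'})$. Do the same for $W$ and the functions $g(u_a,\cdot) - g(u_{a'},\cdot)$. Fix parts $A \sub U$ and $B \sub W$. In \eqref{eq:border}, collect the terms for which the functions $g(u,w_b) + g(u_a,w)$ differ by a constant on $A \times B$, and discard the collections that sum to zero. On $A \times B$, this gives
\[ \Delta\,[g(u,w)] = \sum_{i=1}^e \Gamma_i\,[\xi_i(u,w)]. \]
Here the $\Gamma_i$ are fixed non-zero elements of $\Z[G]$, each $\xi_i$ is one of the functions $g(u,w_b) + g(u_a,w)$, and $\xi_i - \xi_{i'}$ is non-constant for $i \neq i'$.

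We have $e \geq 1$ because $\Delta \neq 0$. Suppose that $e \geq 2$. By Lemma~\ref{l:irr}(ii) and the choice of $T$, there is $(u,w) \in A \times B$ such that
\[ (\gamma + \xi_i(u,w)) - (\gamma' + \xi_{i'}(u,w)) \notin S - S \]
for all $i \neq i'$, $\gamma \in \supp \Gamma_i$, and $\gamma' \in \supp \Gamma_{i'}$. As $0 \in S - S$, there is no cancellation between different summands at this point. The support of the sum therefore contains two elements whose difference is not in $S - S$. This is impossible, since that support is $S + g(u,w)$. Hence $e = 1$. Consequently, $\eta = g - \xi_1$ satisfies $S + \eta(u,w) = \supp \Gamma_1$ on $A \times B$ and takes at most $K!$ values there.

For any character $\chi$, the matrix $\chi(\eta)$ is obtained from a submatrix of $\chi(g)$ by rescaling rows and columns, so it has rank at most $K$. Its rows are determined by their entries in at most $K$ fixed columns, so there are at most $(K!)^K$ different rows. The same holds for columns. Since $(K!)^2$ characters suffice to separate the values of $\eta$, the matrix $\eta$ itself has boundedly many different rows and columns. Refine the two partitions according to these rows and columns, for all pairs $(A,B)$. On each of the new blocks, $g$ differs from the relevant $\xi_1$ by a constant and so is additive.
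\end{proof}

The partitions just found depend on $g$, about which the automaton knows nothing. We now replace them by definable ones. For $\vec q = (q_2, \ldots, q_L) \in [K]^{L-1}$, consider the partial operation
\[ \Pi_{\vec q}(y_1, \ldots, y_L) = (\cdots(y_1 *_{q_2} y_2) \cdots) *_{q_L} y_L \]
on $U$ and on $W$. For $\vec u \in U^L$ and $\vec w \in W^L$, there is exactly one $\vec q$ such that $\Pi_{\vec q}(\vec u)$ and $\Pi_{\vec q}(\vec w)$ are both defined, and then
\begin{equation} \label{eq:iterate}
g(\Pi_{\vec q}(\vec u), \Pi_{\vec q}(\vec w)) = \sum_{i=1}^L g(u_i,w_i).
\end{equation}
Color each tuple in $U^L$ or $W^L$ by the set of those $\vec q$ for which $\Pi_{\vec q}$ is defined on it. Let $\sim$ denote the equivalence relations on $U$ and on $W$ given by Lemma~\ref{l:narrow}.

\begin{lemma} \label{l:definable}
$U$ can be partitioned into boundedly many sets $A$ such that $g$ is additive on $A \times J$ for every $\sim$-class $J \sub W$. The same is true with $U$ and $W$ interchanged.
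\end{lemma}
\begin{proof}
Choose a point in each non-empty $W_b$, and let $\Phi$ consist of the functions $g(\cdot,w) - g(\cdot,w')$, where $w, w'$ are chosen points. Put $T = LK^{L-1}$ and partition each $U_a$ into boundedly many sets that are $T$-irreducible for $\Phi$. Let $A$ be one of them. For arbitrary $w, w' \in W$, the function $g(\cdot,w) - g(\cdot,w')$ differs on $A$ from a member of $\Phi$ by a constant. It is constant on $A$ if $w, w'$ lie in the same $W_b$. So there is a map $j \colon W \to [L]$ such that $j(w) = j(w')$ if and only if this function is constant on $A$. It suffices to show that $j$ is narrow.

Fix the color $\sigma$ of some tuple in $W^L$. For each $\vec u \in A^L$, there is exactly one $\vec q \in \sigma$ for which $\Pi_{\vec q}(\vec u)$ is defined. Thus $A^L$ is partitioned into at most $T$ sets
\[ P(\vec q, a) = \set{\vec u \in A^L : \Pi_{\vec q}(\vec u) \in U_a}, \qquad \vec q \in \sigma,\ a \in [L]. \]
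For tuples $\vec w, \vec w'$ with different patterns under $j$, put
\[ F_{\vec w, \vec w'}(\vec u) = \sum_{i=1}^L \big(g(u_i,w_i) - g(u_i,w_i')\big). \]
By Lemma~\ref{l:irr}(ii), $A^L$ is not covered by $T$ level sets of such functions. Hence there is a non-empty $P(\vec q, a)$ on which none of them is constant.

Now let $\vec w$ and $\vec w'$ have color $\sigma$ and different patterns. By \eqref{eq:iterate}, on this set $P(\vec q,a)$ we have
\[ F_{\vec w, \vec w'}(\vec u) = g(\Pi_{\vec q}(\vec u), \Pi_{\vec q}(\vec w)) - g(\Pi_{\vec q}(\vec u), \Pi_{\vec q}(\vec w')). \]
If $\Pi_{\vec q}(\vec w)$ and $\Pi_{\vec q}(\vec w')$ were in the same $W_b$, this would be constant, by additivity on $U_a \times W_b$. So different patterns lead to different sets $W_b$, and there are at most $L$ patterns of color $\sigma$. The argument is symmetric in $U$ and $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cut}]
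Let
\[ \Omega = \set{\partial g(u,u';w,w') : u \sim u',\ w \sim w'}. \]
By Lemma~\ref{l:definable}, such a value does not change when one of the four arguments is replaced by another element of the same $\sim$-class and the same part of the partition from that lemma. Hence $|\Omega| \leq k_0$ for some $k_0$ depending only on $K$.

For $\vec q = (q_1, \ldots, q_k)$, let $S_{\vec q}$ be the partial map obtained by applying the maps $y \mapsto y *_{q_i} y$ in turn. On either side of the splitting, put $y \approx y'$ if for every $\vec q$ of length $0 \leq k \leq k_0$, the elements $S_{\vec q}(y)$ and $S_{\vec q}(y')$ are both undefined, or both defined and $\sim$-equivalent. This is a definable equivalence relation with boundedly many classes.

Let $u \approx u'$ and $w \approx w'$, and put $\delta = \partial g(u,u';w,w')$. For each $k \leq k_0$, there is $\vec q$ of length $k$ such that $S_{\vec q}$ is defined at $u$ and $w$, and therefore also at $u'$ and $w'$. Then
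\[ 2^k \delta = \partial g(S_{\vec q}(u), S_{\vec q}(u'); S_{\vec q}(w), S_{\vec q}(w')) \in \Omega. \]
Two of these $k_0 + 1$ multiples of $\delta$ coincide, so $m\delta = 0$ for $m = (2^{k_0})!$.
\end{proof}

\section{Proof for the rationals and for almost periodic advice} \label{s:Q}
Let $(D, g, *)$ be a finite-state addition for $G$ with advice $\alpha$. By treating every element of $X \setminus D$ as one fixed element of $D$, we may assume that $g$ and $*$ are defined on all of $X$. Fix a deterministic Muller automaton with state set $[K]$ that recognizes the graph of $*$.

For each $n$, we obtain a $K$-splitting with $U = \Sigma^n$ and $W = X$ as follows. Put $u_1 *_q u_2 = u_3$ if $u_3$ is the only word such that the automaton reaches $q$ on $\alpha[0,n) \otimes u_1 \otimes u_2 \otimes u_3$. Put $w_1 *_q w_2 = w_3$ if $w_3$ is the only element of $X$ such that $\alpha[n,\infty) \otimes w_1 \otimes w_2 \otimes w_3$ is accepted from $q$. If $u_1w_1 * u_2w_2 = u_3w_3$ and $q$ is the state after $n$ steps, then both uniqueness conditions hold because $*$ is single-valued. Conversely, if both products are defined for some $q$, their concatenation is $u_1w_1 * u_2w_2$, which determines $q$. The map $(u,w) \mapsto g(uw)$ is a homomorphism.

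Apply Proposition~\ref{p:cut} and put $h = mg$. Number the $\approx$-classes in the order of their length-lexicographically least elements. The statement that $u$ belongs to the $i$th class is an MSO sentence about $\alpha[0,n) \otimes u$ that does not depend on $n$. The same goes for $w$ and $\alpha[n,\infty) \otimes w$. Fix $k$ bounding the quantifier ranks of these finitely many sentences, and call the $k$-types of these two words the \df{types} of $u$ and $w$ at level $n$. We have shown that
\begin{equation} \label{eq:additive}
h(uw) - h(u'w) = h(uw') - h(u'w')
\end{equation}
whenever $u, u' \in \Sigma^n$ have the same type and $w, w' \in X$ have the same type at level $n$.

We now express $h$ as a sum of local terms. For $u \in \Sigma^n$, let $\bar u$ be the lexicographically least word of length $n$ of the same type. Call $u$ \df{least} if $u = \bar u$, and note that prefixes of least words are least. For $x = uw$ with $u \in \Sigma^n$, let $s_n(x)$ and $t_n(x)$ be the types of $u$ and $w$, and put
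\[ h_n(x) = h(\bar u w), \qquad \lambda_n(x) = (s_n(x), x_n, t_{n+1}(x)). \]
Thus $h_0 = h$. Let $\kappa_n(x,y)$ be the tuple consisting of the state of the automaton after $n$ steps on $(x, y, x*y)$ and the types $s_n$ and $t_n$ of these three words. For fixed $n$, the following hold.
\begin{itemize}
\item[(a)] $h_n(x) - h_{n+1}(x)$ depends only on $\lambda_n(x)$.
\item[(b)] If $\len(x) \leq n$, then $h_n(x)$ depends only on $s_n(x)$.
\item[(c)] $h_n(x) + h_n(y) - h_n(x*y)$ depends only on $\kappa_n(x,y)$.
\end{itemize}
For (a), write $x = uaw$ with $a = x_n$. The difference is $h(\bar u a w) - h(\overline{ua}\, w)$. The words $\bar u a$ and $\overline{ua}$ have the same type and are determined by $s_n(x)$ and $a$, so \eqref{eq:additive} applies. Statement (b) is clear. For (c), let $(u_iw_i)_{i \in [3]}$ and $(u_i'w_i')_{i \in [3]}$ be triples in the graph of $*$ with the same $\kappa_n$. Then $(u_iw_i')_{i \in [3]}$ is in the graph as well, and $\bar u_i = \overline{u_i'}$. Adding the identities
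\[ h(\bar u_i w_i) - h(u_iw_i) = h(\bar u_i w_i') - h(u_iw_i') \]
with the signs $+, +, -$ gives (c).

Introduce symbols $a_n(\lambda)$, $b_n(s)$, $c_n(\kappa)$ for these three quantities, with indices ranging over finite sets that do not depend on $n$. Let $z_n$ be the tuple of all symbols with subscript $n$, and let $d$ be its length. Define $\Lambda$ to be the abelian group generated by the entries of $z_0, z_1, \ldots$, subject to the following \df{relations of level $n$}, for all $n \geq 0$ and all $x, y \in X$, where $v = x*y$:
\begin{itemize}
\item[(R1)] $b_n(s_n(x)) = a_n(\lambda_n(x)) + b_{n+1}(s_{n+1}(x))$ if $\len(x) \leq n$;
\item[(R2)] $c_n(\kappa_n(x,y)) - c_{n+1}(\kappa_{n+1}(x,y)) = a_n(\lambda_n(x)) + a_n(\lambda_n(y)) - a_n(\lambda_n(v))$;
\item[(R3)] $c_n(\kappa_n(x,y)) = b_n(s_n(x)) + b_n(s_n(y)) - b_n(s_n(v))$ if $x$, $y$, and $v$ have length at most $n$;
\item[(R4)] $c_n(\kappa_n(x,y)) = 0$ if $n = 0$;
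\item[(R5)] $a_n(\lambda_n(x)) = 0$ if $x[0,n+1)$ is least;
\item[(R6)] every entry of $z_n$ whose index is not a value of $\lambda_n$, $s_n$, or $\kappa_n$, respectively, is zero.
\end{itemize}
The quantities in (a)--(c) satisfy these relations, and by telescoping they generate $h(X) = mG$. So $mG$ is a quotient of $\Lambda$.

\begin{lemma} \label{l:generate}
There is a map $f \colon X \to \Lambda$ whose image generates $\Lambda$ and which satisfies $f(x*y) = f(x) + f(y)$.
\end{lemma}
\begin{proof}
Put
\[ f_n(x) = \sum_{i=n}^{\ell-1} a_i(\lambda_i(x)) + b_\ell(s_\ell(x)), \qquad \ell \geq \max\set{n, \len(x)}. \]
By (R1), this does not depend on $\ell$. By (R2) and (R3),
\begin{equation} \label{eq:carry}
f_n(x) + f_n(y) - f_n(x*y) = c_n(\kappa_n(x,y)),
\end{equation}
so $f = f_0$ satisfies the required identity by (R4). For $u \in \Sigma^n$, the value $f_n(uw)$ depends only on $w$ and the type of $u$. Hence $f_n(uw) = f_n(\bar u w) = f(\bar u w)$, the last equality coming from (R5). Thus every $f_n$ takes its values in $f(X)$. Finally, $a_n(\lambda_n(x)) = f_n(x) - f_{n+1}(x)$, and $b_n(s) = f_n(u\diamond\diamond\cdots)$ if $u$ has type $s$. Together with \eqref{eq:carry} and (R6), this accounts for all the generators.
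\end{proof}

The relations of level $n$ are integer linear forms in $(z_n, z_{n+1})$, drawn from a finite list that does not depend on $n$. Let $\beta_n$ be the set of forms that occur at level $n$. That a given form belongs to $\beta_n$ is an MSO property of the position $n$ in $\alpha$, as one sees by quantifying over $x$ and $y$ in (R1)--(R6). So Lemma~\ref{l:ap} applies to the word $\beta = \beta_0\beta_1\cdots$.

\begin{lemma} \label{l:denominator}
Suppose that $\alpha$ is almost periodic. There are $n_0$ and $N \geq 1$ such that for every $n \geq n_0$, the relations of levels at least $n$ imply that each entry of $Nz_{n+1}$ is an integer combination of the entries of $z_n$.
\end{lemma}
\begin{proof}
A \df{solution} on a factor $v = v_0 \cdots v_{\ell-1}$ of $\beta$ is a sequence $\zeta_0, \ldots, \zeta_\ell$ in $\Q^d$ such that the forms in $v_i$ vanish at $(\zeta_i, \zeta_{i+1})$ for each $i$. Let $r(v)$ be the dimension of the space of solutions with $\zeta_0 = 0$.

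We first show that $r(v) \leq d$. Take a solution with $\zeta_0 = \zeta_\ell = 0$, place it at an occurrence of $v$, and extend it by zero in both directions. This defines a homomorphism $\phi \colon \Lambda \to \Q$ that vanishes on $z_n$ for all large $n$. By the formula for $f$, the set $\phi(f(X))$ is finite. It is also closed under addition, so it is $\set{0}$. Lemma~\ref{l:generate} now gives $\phi = 0$. Thus a solution with $\zeta_0 = 0$ is determined by $\zeta_\ell$, as required.

Choose a recurrent factor $v$ of $\beta$ with $r(v)$ maximal. Since $\beta$ is almost periodic, there is $\ell$ such that every recurrent factor $v'$ of length $\ell$ has a prefix $yv$ with $y$ non-empty. We claim that on such a $v'$, every solution with $\zeta_0 = 0$ has $\zeta_1 = 0$. Indeed, the solutions on $v$ that start with $0$ can be extended by zero to the left. They give an $r(v)$-dimensional space of solutions on $yv$ with $\zeta_0 = \zeta_1 = 0$. A counterexample to the claim would restrict to a solution on $yv$ outside this space. Then $r(yv) > r(v)$, which is impossible because $yv$ is recurrent.

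By linear algebra, each coordinate of $\zeta_1$ is therefore a rational combination of the coordinates of $\zeta_0$ and the forms prescribed by $v'$. There are only finitely many $v'$, so we can choose a common denominator $N$ for all the coefficients. It remains to take $n_0$ so large that each factor of length $\ell$ starting at a position $n \geq n_0$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:advice}, \eqref{i:ap}$\Rightarrow$\eqref{i:add}]
By Lemma~\ref{l:denominator}, $\Lambda \otimes \Z[1/N]$ is generated over $\Z[1/N]$ by the entries of $z_0, \ldots, z_{n_0}$. Since $mG$ is a quotient of $\Lambda$, the module $G \otimes \Z[1/(mN)] = (mG) \otimes \Z[1/(mN)]$ is finitely generated.
\end{proof}

In particular, $G$ is not $\Q$, $\Q/\Z$, or any other group from Tsankov's theorem.

\section{Other groups} \label{s:groups}
We turn to Theorem~\ref{th:main}. An automatic presentation is a finite-state addition, so only one direction needs proof. For a rational $r \times r$ matrix $A$, put
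\[ M_A = \Z^r + A\Z^r + A^2\Z^r + \cdots \sub \Q^r. \]

\begin{lemma} \label{l:module}
If $G$ has a finite-state addition, then for some integer $m \geq 1$ and some rational matrix $A$, the group $mG$ is a quotient of $M_A$.
\end{lemma}
\begin{proof}
Apply Section~\ref{s:Q} with constant advice. By Lemma~\ref{l:ap}, after increasing $n_0$, there is $P \geq 1$ with $\beta_{n+P} = \beta_n$ for all $n \geq n_0$. Let $M$ be the abelian group with the same generators as $\Lambda$ and only the relations of levels at least $n_0$. It maps onto $\Lambda$, and it has finite torsion-free rank by Lemma~\ref{l:denominator}. The endomorphism $t$ that sends $z_n$ to $z_{n+P}$ for $n \geq n_0$ and to $0$ for $n < n_0$ makes $M$ a finitely generated $\Z[t]$-module.

Since $\Z[t]$ is Noetherian, the torsion subgroup of $M$ is a finitely generated submodule, so it is annihilated by some integer $m' \geq 1$. Then $m'M$ is a finitely generated $\Z[t]$-module whose additive group is torsion-free of finite rank. Identify $m'M \otimes \Q$ with $\Q^r$ in such a way that $\Z^r$ lies in $m'M$ and contains a set of module generators. If $A$ is the matrix of $t$, then $m'M = M_A$. This group maps onto $m'\Lambda$, and hence onto $m'mG$, where $m$ is as in Section~\ref{s:Q}.
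\end{proof}

It remains to build an automatic presentation for each group as in the conclusion of Lemma~\ref{l:module}.

\subsection{The torsion-free case}
Say that a subgroup $C$ of $(\Q/\Z)^e$ has \df{regular carries} if there are an automatic presentation of $C$ and a set-theoretic section $\sigma \colon C \to \Q^e$ of the projection such that $\sigma(x) + \sigma(y) - \sigma(x+y)$ takes finitely many values, each on a regular set of pairs. In that case, the preimage of $C$ in $\Q^e$ is FA-presentable: represent $v + \sigma(x)$ by the pair $(v,x) \in \Z^e \times C$. Finite subgroups have regular carries, and so does a direct sum of finitely many subgroups with regular carries.

We identify the $p$-primary component of $(\Q/\Z)^e$ with $\Q_p^e/\Z_p^e$. A vector in $\Q_p^e$ is \df{algebraic} if its coordinates are algebraic over $\Q$. The next lemma uses the familiar carry automaton of an expanding algebraic base. For the number theory, see \cite{Ne}.

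\begin{lemma} \label{l:digits}
If $\xi \in \Z_p^e \setminus p\Z_p^e$ is algebraic, then the group $C_\xi = (\Q_p\xi + \Z_p^e)/\Z_p^e$ has regular carries.
\end{lemma}
\begin{proof}
Let $F \sub \Q_p$ be the number field generated by the coordinates of $\xi$, let $O$ be its ring of integers, and put $\mathfrak p = O \cap p\Z_p$. The completion $F_{\mathfrak p}$ is $\Q_p$. Multiplying $\xi$ by an element of $O \setminus \mathfrak p$, we may assume that $\xi \in O^e$. We identify $C_\xi$ with $\Q_p/\Z_p$ via $x \mapsto x\xi$.

Some power $\mathfrak p^\nu$, $\nu \geq 1$, has a generator $\pi$ all of whose complex conjugates have modulus greater than $1$. To see this, take a generator $\pi_0$ of a positive power of $\mathfrak p$. By Dirichlet's unit theorem, $\pi_0^k$ can be multiplied by a unit so that the logarithms of the moduli of its conjugates differ from their mean by an amount bounded independently of $k$. The mean tends to infinity with $k$, so a large $k$ will do.

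Since $\pi\Z_p = p^\nu\Z_p$, each $x \in \Q_p/\Z_p$ has a unique expansion
\[ x \equiv \sigma_0(x) = \sum_{i \geq 1} x_i\pi^{-i} \pmod{\Z_p}, \]
where $x_i \in \set{0, \ldots, p^\nu - 1}$ and almost all $x_i$ are zero. Encode $x$ by its digits, omitting trailing zeros. Suppose that $x + y = z$, and put
\[ c_k = \sum_{i > k} (x_i + y_i - z_i)\pi^{k-i}, \qquad k \geq 0. \]
Then $c_0 \in O[1/\pi] \cap \Z_p = O$, and
\begin{equation} \label{eq:digits}
c_k = \pi c_{k-1} - (x_k + y_k - z_k),
\end{equation}
so every $c_k$ is in $O$. The conjugates of $c_k$ are bounded independently of $x$, $y$, and $k$. Hence all the $c_k$ lie in a fixed finite set $E \sub O$. Conversely, suppose that a sequence in $E$ satisfies \eqref{eq:digits} for the digits of some $x, y, z$ and is eventually zero. Then $\sigma_0(x) + \sigma_0(y) - \sigma_0(z) = c_0 \in \Z_p$, so $x + y = z$. Thus a nondeterministic automaton with state set $E$ recognizes addition, and its initial state is the carry $c_0$.

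Now put $\sigma(x) = (\Tr_{F/\Q}(\xi_i\sigma_0(x)))_{i \in [e]}$. An element $\eta \in O[1/\pi]$ is integral at every prime other than $\mathfrak p$. Therefore $\Tr_{F/\Q}(\eta) \in \Z[1/p]$ and
\[ \Tr_{F/\Q}(\eta) = \sum_{\mathfrak q \mid p} \Tr_{F_{\mathfrak q}/\Q_p}(\eta) \equiv \eta \pmod{\Z_p}. \]
So $\sigma$ is a section over $C_\xi$, and its carry is a function of $c_0$.
\end{proof}

\begin{prop} \label{p:tf}
Every torsion-free quotient $H$ of $M_A$ is FA-presentable.
\end{prop}
\begin{proof}
We can write $H = \psi(M_A)$ for a linear surjection $\psi \colon \Q^r \to \Q^e$, with coordinates chosen so that $\psi(\Z^r) = \Z^e$. The group $H/\Z^e$ has a non-zero $p$-primary component only if $p$ divides a denominator of $A$. This component is $\Z_pH/\Z_p^e$, where $\Z_pH$ is the $\Z_p$-span of $H$ in $\Q_p^e$.

Fix such a $p$. Factor the characteristic polynomial of $A$ over $\Q_p$ into monic polynomials $P_1P_2$, where the roots of $P_1$ have $p$-adic absolute value greater than $1$ and those of $P_2$ at most $1$. Then $\Q_p^r = V_1 \oplus V_2$ with $V_i = \ker P_i(A)$. The coefficients of $P_1$ are algebraic, so $V_1$ has an algebraic basis. On $V_1$, the map $A$ is invertible and $A^{-k} \to 0$, which gives $V_1 \sub \Z_pM_A$. Since $P_2$ has coefficients in $\Z_p$, the projection of $\Z_pM_A$ to $V_2$ is finitely generated over $\Z_p$. It follows that $\Z_pH$ is the sum of the subspace $V = \psi(V_1)$ and a finitely generated $\Z_p$-module. So $(V + \Z_p^e)/\Z_p^e$ has finite index in $\Z_pH/\Z_p^e$.

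Algebraic vectors are dense in $V$, so the lattice $V \cap \Z_p^e$ has an algebraic $\Z_p$-basis. The group $(V + \Z_p^e)/\Z_p^e$ is the direct sum of the groups $C_\xi$ over the vectors $\xi$ of this basis. Divisible subgroups are direct summands, and we conclude that $H/\Z^e$ is the direct sum of a finite group and finitely many groups $C_\xi$, for various primes. By Lemma~\ref{l:digits}, it has regular carries.
\end{proof}

\subsection{Groups with torsion}
We use the following standard facts about abelian groups~\cite{Fu}. A group with the minimal condition on subgroups is the direct sum of a finite group and finitely many Pr\"ufer groups. A group of finite exponent is a direct sum of cyclic groups. If the torsion subgroup of a group has finite exponent, then it is a direct summand.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G$ have a finite-state addition, and let $T$ be its torsion subgroup. By Lemma~\ref{l:module}, we have $mG \cong M_A/M_0$ for some subgroup $M_0$. Choose $N$ with $M_A \sub \Z[1/N]^r$. The torsion subgroup of $M_A/M_0$ is $M_1/M_0$, where $M_1 = M_A \cap \Q M_0$. The image of $M_1 \cap \Z^r$ in it is finite, and the quotient by this image is a subquotient of $(\Z[1/N]/\Z)^r$. So $M_1/M_0$ satisfies the minimal condition, and hence so does $mT$.

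Let $C$ be the divisible part of $mT$. It is a finite sum of Pr\"ufer groups, and $B = T/C$ has finite exponent. Splitting off first $C$ and then $B$, we get
\[ G \cong C \oplus B \oplus G/T. \]
The group $C$ is FA-presentable. So is $B$, being a finite sum of finite or countable direct powers of finite cyclic groups. Finally, $G/T \cong m(G/T)$ is a torsion-free quotient of $mG$, so it is FA-presentable by Proposition~\ref{p:tf}.
\end{proof}

\section{Other advice and other automata} \label{s:other}
\begin{proof}[End of the proof of Theorem~\ref{th:advice}]
The implication \eqref{i:add}$\Rightarrow$\eqref{i:pres} is trivial. To prove \eqref{i:pres}$\Rightarrow$\eqref{i:ap}, suppose that some recurrent factor $v$ of $\alpha$ has unbounded gaps. Cut $\N$ after every position at which an occurrence of $v$ ends. This gives consecutive finite blocks whose lengths $n_1, n_2, \ldots$ are unbounded, and an automaton reading $\alpha$ can detect their ends. Let
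\[ G = \bigoplus_{k \geq 1} \Z/(2^{n_k} - 1)\Z. \]
Encode an element by writing its $k$th coordinate, an integer between $0$ and $2^{n_k} - 2$, in binary in the $k$th block, and omit trailing zeros. Three such integers satisfy $a + b \equiv c$ modulo $2^{n_k} - 1$ exactly when $a + b = c$ or $a + b + 1 = c + 2^{n_k}$. Both conditions can be checked by ordinary binary addition within the block. So this is an automatic presentation with advice $\alpha$.

By Zsigmondy's theorem~\cite{Zs}, for every $n > 6$ there is a prime modulo which $2$ has order $n$. Hence $G$ has elements of infinitely many prime orders, and \eqref{i:pres} fails.
\end{proof}

Theorem~\ref{th:advice} identifies the advice for which the restriction on primes holds. We do not claim that every other advice word is enough to present $\Q$ itself.

\begin{remark}
Theorem~\ref{th:main} is special to finite words. The free abelian group of countable rank has a presentation by automata on finite trees, in which the coordinates are written along the teeth of a comb. So if equality is unrestricted, tree automata can add in every countable abelian group. Similarly, B\"uchi automata can add real numbers, and $\Q$ is a quotient of $(\R,+)$.
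\end{remark}

\begin{remark}
Theorem~\ref{th:main} also fails for non-abelian groups. Let $E$ be the Heisenberg group of order $p^3$, and let $E_k$ be the central product of $k$ copies of $E$. For any set $S$ of powers of $2$, the restricted direct product $G_S$ of the groups $E_k$, $k \in S$, is a quotient of the restricted countable power of $E$, which is FA-presentable. So $G_S$ satisfies the multiplicative version of Definition~\ref{d:add}. Composing the commutator map of $G_S$ with a linear functional on its commutator subgroup gives an alternating form on its abelianization. The finite ranks of these forms are the numbers $2\sum_{k \in S'} k$, where $S' \sub S$ is finite, and they determine $S$. Thus there are uncountably many non-isomorphic groups $G_S$, and only countably many of them can be FA-presentable.
\end{remark}

\end{document}
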